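\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremno}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\om{\omega}
\def\si{\sigma}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sech{\operatorname{sech}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\title[Stieltjes' continued fraction for $\log\Gamma$]
{Monotonicity and asymptotics of the coefficients in Stieltjes'
continued fraction for $\log\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stieltjes expanded the remainder in Stirling's formula into a continued
fraction with coefficients
$a_0=\frac1{12}$, $a_1=\frac1{30}$, $a_2=\frac{53}{210},\dots$
We prove that $n(n-1)<16a_n<n(n+1)$ for every $n\ge1$. This settles the
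conjecture that $a_1<a_2<a_3<\cdots$. Going beyond the relation
$a_n\sim n^2/16$ of Jones and Van Assche, we also show that
$16a_n-n^2\sim(-1)^nn/(\log n\,\log\log n)$. As a consequence, the
$a_n$ satisfy no linear recurrence with polynomial coefficients, even
along an arithmetic progression. Finally, we determine the exact rate
of convergence of the continued fraction. The proofs rest on a
variational comparison with a Pad\'e problem that can be solved in
closed form.
\end{abstract}
\maketitle

\section{Introduction}

\noindent One of the classical examples in Stieltjes' theory of
continued fractions \cite{Stieltjes} is Binet's function
$$
J(z)=\log\Gamma(z)-\big(z-\tfrac12\big)\log z+z-\tfrac12\log2\pi .
$$
Its expansion in powers of $1/z$ is Stirling's series, which diverges.
The Pad\'e approximants of that series do converge for $\Re z>0$, and
give
\begin{equation}\label{eq:CF}
J(z)=\cfrac{a_0}{z+\cfrac{a_1}{z+\cfrac{a_2}{z+\cdots}}}
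\end{equation}
with positive rational coefficients
$$
a_0=\tfrac1{12},\quad a_1=\tfrac1{30},\quad a_2=\tfrac{53}{210},\quad
a_3=\tfrac{195}{371},\quad a_4=\tfrac{22999}{22737},\quad
a_5=\tfrac{29944523}{19733142},\quad\dots
$$
Accounts of \eqref{eq:CF}, and of its use in computing the gamma
function, can be found in \cite{Handbook}, \cite{Johansson}, and
\cite{JonesThron}.

No closed formula for $a_n$ is known. The first values suggest that the
sequence increases from $a_1$ onwards, a conjecture attributed to
Stieltjes.\footnote{The attribution is given from memory of the
secondary literature (\cite{Handbook}, \cite{JonesThron}) and has not
been checked against the sources.}
Char \cite{Char} tabulated some forty coefficients, and
\v C\'\i\v zek and Vrscay \cite{CV} conjectured that
\begin{equation}\label{eq:JVA}
\lim_{n\to\infty}a_n/n^2=\tfrac1{16}.
\end{equation}
Jones and Van Assche \cite{JVA} proved \eqref{eq:JVA}. To the best of
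our knowledge, this has remained the strongest result on the size of
$a_n$. It does not imply monotonicity even for large $n$, since for that
the relative error has to be brought down to about $1/n$.

The $a_n$ are the recurrence coefficients for a weight on the real line
which decays exponentially and has a logarithmic singularity at the
origin. These two features have been studied separately by
Riemann--Hilbert methods. Kriecherbauer and McLaughlin \cite{KM} treated
the weight $e^{-|x|}$, while Conway and Deift \cite{CD} and Deift and
Piorkowski \cite{DP} treated weights on a finite interval with a
logarithmic singularity at an endpoint. None of these results covers
\eqref{eq:CF}. Our main result is as follows.

\begin{theoremno}
For every $n\ge1,$ we have
$$
\frac{n(n-1)}{16}<a_n<\frac{n(n+1)}{16},
$$
and hence $a_n<a_{n+1}$. Moreover, as $n\to\infty,$
$$
a_n=\frac{n^2}{16}+\frac{(-1)^n\,n}{16\log n\,\log\log n}\,\big(1+o(1)\big).
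$$
\end{theoremno}

The two assertions are contained in Theorems~\ref{thm:mono} and
\ref{thm:second} below. We obtain them by comparing the weight with
$1/(2\cosh(\pi x/2))$. For the latter, the Riccati equation satisfied by
$\tanh$ gives the Pad\'e denominators and remainders explicitly, and the
squared norms of the monic orthogonal polynomials are $n!^2$. The
outcome of the comparison is Theorem~\ref{thm:norm}, which is stated in
Section~\ref{Sec:norm} and proved in Section~\ref{Sec:proof}.
Monotonicity is deduced in Section~\ref{Sec:mono}; it needs only the
first two lemmas of Section~\ref{Sec:proof}. In
Section~\ref{Sec:second} we derive the second term of $a_n$ and the
asymptotics of the Hankel determinants of Stirling's series, and we show
that $(a_n)$ is not P-recursive. Section~\ref{Sec:rate} gives an
asymptotic formula for the error made in truncating \eqref{eq:CF}.

\section{Norms of the orthogonal polynomials for Binet's weight}
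\label{Sec:norm}

\noindent For real $x\ne0$, write $u=e^{-\pi|x|/2}$ and
$$
w(x)=-\log(1-u),\qquad
v(x)=\frac1{u+u^{-1}}=\frac1{2\cosh(\pi x/2)},\qquad
\si=\frac wv,\qquad g=\si-1.
$$
Since $w>u>v$, the function $g$ is positive. Furthermore,
\begin{equation}\label{eq:g}
g(x)=2\log(1/|x|)+O(1)\quad(|x|\le1),\qquad
g(x)=O(e^{-\pi|x|/2})\quad(|x|\ge1).
\end{equation}
Integrals without limits are taken over $\R$. After an integration by
parts, Binet's second formula reads
$$
J(z)=\frac1\pi\int_0^\infty\frac z{z^2+t^2}\log\frac1{1-e^{-2\pi t}}\,dt
=\frac1{2\pi}\int\frac{w(x)\,dx}{4z+ix}.
$$
Let $P_n$ be the monic orthogonal polynomial of degree $n$ for $w$, and
let $h_n=\int P_n^2w$. Thus $h_n$ is the minimum of $\int P^2w$ over all
monic real polynomials $P$ of degree $n$. The classical correspondence
between orthogonal polynomials and continued fractions
(see \cite[Ch.~III]{Szego}) gives
\begin{equation}\label{eq:ah}
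a_0=\frac{h_0}{8\pi},\qquad 16a_n=\frac{h_n}{h_{n-1}}\quad(n\ge1).
\end{equation}
Define $\ep_n$ by
\begin{equation}\label{eq:ep}
h_n=n!^2\,(1+\ep_n).
\end{equation}
All our results on the coefficients come from the following estimates.

\begin{theorem}\label{thm:norm}
We have $\ep_0>0$ and
\begin{equation}\label{eq:bound}
0<\ep_n<\frac1n\qquad(n\ge1).
\end{equation}
Moreover, with $\kappa=\frac1{2\pi}\int\log\si(x)\,dx,$ we have
\begin{equation}\label{eq:asy}
\ep_n=\frac\kappa n+\frac{(-1)^n}{2n\log n\,\log\log n}
+O\bigg(\frac1{n\log n\,(\log\log n)^{3/2}}\bigg)
\qquad(n\to\infty).
\end{equation}
\end{theorem}

\begin{remarks}\label{rem:1}
(1) The minimum defining $h_n$ is monotone in the weight. Hence
\eqref{eq:bound} remains true if $w$ is replaced by any even weight
$\widetilde w$ with $v<\widetilde w\le w$. Examples are
$\widetilde w=u$ and $\widetilde w=\sum_{k\ge1}u^k/k^s$ with $s\ge1$.

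\medskip\noindent
(2) The use of the extremal property of $h_n$, and of an outer function
to correct the polynomials of a reference weight, goes back to Szeg\H o
\cite{Szego}. For relative asymptotics with unbounded recurrence
coefficients, see Geronimo and Van Assche \cite{GVA}. The alternating
term in \eqref{eq:asy} will come from the Fourier transform of the phase
of the outer function. This mechanism is known on the unit circle, for
instance from Inoue's work \cite{Inoue} on partial autocorrelations.
\end{remarks}

\section{Proof of Theorem~\ref{thm:norm}}\label{Sec:proof}

\noindent We split the proof into seven lemmas.
Lemma~\ref{lem:explicit} solves the problem for the weight $v$, and
Lemma~\ref{lem:bound} deduces \eqref{eq:bound}.
Lemmas~\ref{lem:approx}--\ref{lem:Fourier} supply the estimates needed
for \eqref{eq:asy}. Lemma~\ref{lem:trial} uses them to construct a nearly
extremal polynomial for $w$, and Lemma~\ref{lem:value} evaluates the
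minimum.

Define polynomials $p_n$ by $p_{-1}=0$, $p_0=1$, and
\begin{equation}\label{eq:rec}
xp_n(x)=(n+1)p_{n+1}(x)+np_{n-1}(x).
\end{equation}
The leading coefficient of $p_n$ is $1/n!$, and $p_n(-x)=(-1)^np_n(x)$.
These are special Meixner--Pollaczek polynomials. The first lemma is
classical, and we include its short proof.

\begin{lemma}\label{lem:explicit}
Let $\ph_n(y)=\sech y\,\tanh^ny$. Then
\begin{equation}\label{eq:FT}
\int p_n(x)v(x)e^{ixy}\,dx=i^n\ph_n(y),
\end{equation}
and the $p_n$ are orthonormal with respect to $v$.
\end{lemma}

\begin{proof}
For $n=0$, Equation~\eqref{eq:FT} is the Fourier transform of the
hyperbolic secant. The Riccati equation $\tanh'=1-\tanh^2$ gives
$\ph_n'=n\ph_{n-1}-(n+1)\ph_{n+1}$. Multiplying the integrand by $x$
amounts to applying $-i\,d/dy$, so \eqref{eq:FT} follows from
\eqref{eq:rec} by induction. As $\ph_n(y)=y^n+O(y^{n+1})$,
differentiation at $y=0$ shows that $\int x^kp_nv$ is $0$ for $k<n$ and
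$n!$ for $k=n$.
\end{proof}

\begin{lemma}\label{lem:bound}
We have $\ep_n>0$ for $n\ge0,$ and $\ep_n<1/n$ for $n\ge1$.
\end{lemma}

\begin{proof}
The minimum of $\int P^2v$ over monic $P$ of degree $n$ is $n!^2$. Since
$w>v$, this gives $\ep_n>0$. For the upper bound, we take $P=n!\,p_n$ in
the minimum defining $h_n$, and get
$$
\ep_n\le\int p_n^2\,(w-v)=\int(p_nv)^2\,\frac{w-v}{v^2}.
$$
From $w=\sum_{k\ge1}u^k/k$ we obtain
\begin{equation}\label{eq:G}
\frac{w-v}{v^2}=\frac gv=\frac12+G,\qquad
G=(u^2+2)\sum_{k\ge1}\frac{u^k}k+\sum_{k\ge1}\frac{u^k}{k+2}-u>0.
\end{equation}
As $\int u^k\,dx=4/(\pi k)$, we have
$$
\int G=\frac4\pi\Big(\frac34+\frac{\pi^2}3+\frac34-1\Big)
=\frac{4\pi}3+\frac2\pi.
$$
By \eqref{eq:FT} and Plancherel's theorem,
$$
\int(p_nv)^2=\frac1{2\pi}\int\ph_n^2=\frac1{\pi(2n+1)}<\frac1{2\pi n}.
$$
By Fourier inversion and the substitution $\tanh y=\sin\theta$, we also
have $|p_nv|\le W_n/\pi$, where $W_n=\int_0^{\pi/2}\sin^n\theta\,d\theta$.
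Since $W_n^2<W_nW_{n-1}=\pi/(2n)$, it follows that
$(p_nv)^2<1/(2\pi n)$ everywhere. Therefore
$$
\ep_n<\frac1{2\pi n}\Big(\frac12+\frac{4\pi}3+\frac2\pi\Big)
<\frac{0.85}n. \qedhere
$$
\end{proof}

We turn to \eqref{eq:asy}. From now on, $\ip\cdot\cdot$ and $\|\cdot\|$
refer to the real Hilbert space $L^2(\R,g\,dx)$. Put $\psi_k=p_k\sqrt v$.
Writing a monic polynomial as $n!\,(p_n+\sum_{k<n}c_kp_k)$, and using
$w=v+gv$, we see that
\begin{equation}\label{eq:U}
\ep_n=\min_{c\in\R^n}U(c),\qquad
U(c)=\sum_{k<n}c_k^2+\Big\|\psi_n+\sum_{k<n}c_k\psi_k\Big\|^2 .
\end{equation}
Let $\Gamma_\pm(z)=\Gamma\big(\frac{1\pm iz}2\big)$, so that
$\Gamma_+\Gamma_-=2\pi v$, and let $\Theta=\Gamma_-/\Gamma_+$. For
$k\ge1$ and real $x$, put
$$
y_k=\tfrac12\log2k,\qquad
\eta_k(x)=i^{-k}e^{ixy_k}\frac{\Gamma_-(x)}{|\Gamma_-(x)|}.
$$

\begin{lemma}\label{lem:approx}
For $k\ge1,$ we have
$$
\psi_k=\frac{\Re\eta_k}{\sqrt{\pi k}}+\delta_k,\qquad
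\delta_k=\frac{R_k}{\sqrt v},
$$
where $R_k$ is holomorphic for $|\Im z|<1,$ and $R_k(z)=O(k^{-5/4})$
uniformly for $|\Im z|\le\frac12$. Moreover, $\|\delta_k\|=O(1/k)$.
\end{lemma}

\begin{proof}
Inversion of \eqref{eq:FT} gives, for $|\Im z|<1$,
\begin{equation}\label{eq:inv}
p_k(z)v(z)=\frac1{2\pi}\int_0^\infty\ph_k(y)
\big(i^{-k}e^{izy}+i^ke^{-izy}\big)\,dy.
\end{equation}
Put $q=e^{-2y}$ and $\chi_k(y)=2\sqrt q\,e^{-2kq}$. By Euler's integral,
$$
\int\chi_k(y)e^{izy}\,dy=(2k)^{-1/2}e^{izy_k}\Gamma_-(z).
$$
Hence, if $\ph_k\mathbf 1_{y>0}$ is replaced by $\chi_k$ in
\eqref{eq:inv}, the result for real $z$ is
$\sqrt v\,(\pi k)^{-1/2}\Re\eta_k$. Let $R_k$ be the error made in this
replacement. For $y>0$, we have
$$
\frac{\ph_k(y)}{\chi_k(y)}
=\frac{\exp\big(-2k(\operatorname{artanh}q-q)\big)}{1+q}\in[0,1].
$$
Thus $|\ph_k\mathbf 1_{y>0}-\chi_k|=O\big((q+kq^3)\chi_k\big)$ for all
real $y$, the bound being trivial when $q\ge\frac12$. For
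$|\Im z|\le\frac12$, it follows that
$$
R_k(z)=O\bigg(\int_0^\infty(q^{1/4}+q^{3/4})(q+kq^3)e^{-2kq}\,
\frac{dq}q\bigg)=O(k^{-5/4}).
$$

By \eqref{eq:G}, the range $|x|\le\sqrt k$ contributes
$O(k^{-5/2}\sqrt k)$ to $\|\delta_k\|^2=\int R_k^2\,g/v$. The remaining
range contributes $O(e^{-\pi\sqrt k/2})$ by \eqref{eq:g}, because
$\delta_k^2\le2\psi_k^2+1$ and $\int\psi_k^2\,dx=1$.
\end{proof}

The function $\log\si$ is positive and even, and lies in $L^1\cap L^2$.
Its Szeg\H o function is
\begin{equation}\label{eq:D}
D(z)=\exp\bigg(\frac1{2\pi i}\int\frac{\log\si(t)}{t-z}\,dt\bigg),
\qquad\Im z>0.
\end{equation}
Thus $\log|D|^2$ is the Poisson integral of $\log\si$, and
$D(-\bar z)=\overline{D(z)}$. Since $\log\si$ is real analytic away from
$0$, the function $D$ extends continuously to $\R\setminus\{0\}$, where
$|D|^2=\si$. We write $H^2$ for the Hardy space of the upper half-plane.

\begin{lemma}\label{lem:D}
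The function $D$ has the following properties:
\begin{enumerate}
\item[(a)] $1\le|D(z)|^2\le C+2\log(1+1/|z|)$ for some constant $C;$
\item[(b)] $D-1$ and $1-1/D$ belong to $H^2;$
\item[(c)] $\int(\Re D-1)\,dx=\pi\kappa;$
\item[(d)] $D(is)>0$ and $D(is)^2=2\log(1/s)+O(1)$ for $0<s\le\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (a) follows from $\si>1$. By Jensen's inequality,
$|D|^2$ is at most the Poisson integral of $\si$. By \eqref{eq:g}, we
have $\si(t)\le C+2\log|1+i/t|$, and the Poisson integral of the
right-hand side is $C+2\log|1+i/z|$. This proves (a).

The function $\log D$ lies in $H^2$ and has positive real part, so
$|1-1/D|\le|\log D|$ and $1-1/D\in H^2$. For $D-1=D\,(1-1/D)$ we use (a):
the factor $D$ is bounded for $|z|\ge1$, while
$|D-1|^2=O(1+\log(1/|\Re z|))$ for $|z|\le1$. This proves (b).

On the real line, $2(\Re D-1)=g-|D-1|^2$, which is integrable. By (b),
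$D-1$ is the Poisson integral of its boundary values. Hence
$\pi Y(D(iY)-1)\to\int(\Re D-1)$ as $Y\to\infty$. On the other hand,
$\pi Y\log D(iY)\to\frac12\int\log\si$. This gives (c).

For (d), write $\ell=\log(1/s)$; we may assume that $\ell$ is large. By
\eqref{eq:D},
$$
2\log D(is)=\frac1\pi\int\frac{\log\si(st)}{1+t^2}\,dt.
$$
If $|\log|t||\le\ell/2$, then $\si(st)=2\ell-2\log|t|+O(1)$. Otherwise,
both $\log\si(st)$ and $\log2\ell$ are $O(|\log|t||)$. In either case,
$\log\si(st)=\log2\ell+O\big((1+\log^2|t|)/\ell\big)$, and (d) follows.
\end{proof}

On the real line, we define
$$
M=\frac g{\overline D}=D-\frac D\si,\qquad
N=2M-\frac g{\overline D^{\,2}}=2M-\frac{D^2}\si+\frac{D^2}{\si^2},
$$
and we put
$$
\nu(t)=\frac1{2\pi}\int M(x)e^{ixt}\,dx,\qquad
\om(y)=\frac1{y\,(\log y)^{3/2}}\quad(y\ge2).
$$
Since $M(-x)=\overline{M(x)}$ and $|M|\le g$, the function $\nu$ is real,
and both $\nu$ and $\nu'$ are bounded.

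\begin{lemma}\label{lem:Fourier}
Let $B$ be holomorphic in a neighbourhood of the strip
$0\le\Im z\le\frac12,$ with $|B(z)|\le e^{|\Re z|}$ in the strip. Then,
for $y\ge2$ and with absolute implied constants,
\begin{align}
\label{eq:MB}
\int M(x)B(x)e^{ixy}\,dx&=O(\om(y)),\\
\label{eq:NT}
\int N(x)\Theta(x)e^{ixy}\,dx&=\frac\pi{y\log y}+O(\om(y)).
\end{align}
In particular, $\nu(t)=O(\om(t))$ for $t\ge2,$ so that $\nu$ is
integrable on $(0,\infty)$. Moreover,
\begin{equation}\label{eq:nu}
\frac1{D(z)}=1-\int_0^\infty\nu(t)e^{izt}\,dt
\qquad(\Im z\ge0,\ z\ne0).
\end{equation}
\end{lemma}

\begin{proof}
The restriction of $\si$ to $\pm x>0$ continues analytically as
$$
\si_\pm(z)=-2\cosh(\pi z/2)\,\log(1-e^{\mp\pi z/2})
$$
to the half-strip $\pm\Re z\ge0$, $0\le\Im z\le\frac12$, $z\ne0$. There
$\si_\pm$ has no zeros. We have $\si_\pm=1+O(e^{-\pi|\Re z|/2})$ at
infinity, and $\si_\pm(z)=-2\log(\pm\pi z/2)+O(|z|)$ near $0$. Replacing
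$\si$ by $\si_\pm$, we obtain continuations $M_\pm$ and $N_\pm$. By
Lemma~\ref{lem:D}(a), they are $O(e^{-\pi|\Re z|/2})$ at infinity and
$O(\log(1/|z|))$ near $0$. On the imaginary axis, $M_-=\overline{M_+}$ and
$N_-=\overline{N_+}$.

We move each half of the real axis up to the line $\Im z=\frac12$. Since
$\pi/2>1$, Cauchy's theorem gives
\begin{equation}\label{eq:cut}
\int M(x)B(x)e^{ixy}\,dx
=-2\int_0^{1/2}\big(\Im M_+(is)\big)B(is)e^{-sy}\,ds+O(e^{-y/2}).
\end{equation}
The same formula holds with $N,\Theta$ in place of $M,B$, because
$\Theta$ is holomorphic and of polynomial growth in the strip.

With $\ell=\log(1/s)$, we have $\si_+(is)=2\ell-2\log(\pi/2)-i\pi+O(s)$.
Hence
$$
\Im\frac1{\si_+(is)}=\frac\pi{4\ell^2}+O(\ell^{-3}),\qquad
\Im\frac1{\si_+(is)^2}=O(\ell^{-3}).
$$
Together with Lemma~\ref{lem:D}(d), this yields
$$
\Im M_+(is)=O(\ell^{-3/2}),\qquad
\Im N_+(is)=-\frac\pi{2\ell}+O(\ell^{-3/2}).
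$$
Also $\Theta(is)=1+O(s)$. For fixed $b>0$, the substitution $s=t/y$ gives
$$
\int_0^{1/2}\frac{e^{-sy}\,ds}{(\log(1/s))^b}
=\frac1{y(\log y)^b}\Big(1+O\Big(\frac1{\log y}\Big)\Big).
$$
Inserting these estimates in \eqref{eq:cut} and its analogue for $N$, we
obtain \eqref{eq:MB} and \eqref{eq:NT}.

Finally, $M=(D-1)+(1-1/\overline D)$. By Lemma~\ref{lem:D}(b) and the
Paley--Wiener theorem, the first summand contributes to $\nu(t)$ only for
$t<0$, and the second only for $t>0$. Hence
$1-1/\overline{D(x)}=\int_0^\infty\nu(t)e^{-ixt}\,dt$. Conjugation gives
\eqref{eq:nu} for real $z$. Since an $H^2$-function is determined by its
boundary values, \eqref{eq:nu} holds for $\Im z>0$ as well.
\end{proof}

We can now approximate the minimiser in \eqref{eq:U}. Let $n$ be large,
and abbreviate
$$
\om=\om(y_n)\asymp\frac1{\log n\,(\log\log n)^{3/2}},\qquad
t_k=y_n-y_k=\tfrac12\log\frac nk .
$$
Let $K$ be the set of all $k\equiv n\pmod2$ with $\sqrt n\le k<n$. Define
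\begin{equation}\label{eq:trial}
m=\frac1{\sqrt{\pi n}}\Re\frac{\eta_n}{\overline D},\qquad
c_k=\begin{cases}-i^{k-n}\nu(t_k)/\sqrt{nk},&k\in K,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
The intervals $[t_{k+2},t_k]$, $k\in K$, have lengths $1/k+O(k^{-2})$.
They tile an interval $[0,T]$ with $T=\frac14\log n+O(1)$. Hence, if a
function $F$ and its Lipschitz constant are bounded by $\Lambda$ on
$[0,\infty)$, then
\begin{equation}\label{eq:Riemann}
\sum_{k\in K}\frac{F(t_k)}k=\int_0^TF(t)\,dt+O(\Lambda n^{-1/2}).
\end{equation}
In particular, $\sum_{k\in K}|\nu(t_k)|/k=O(1)$.

\begin{lemma}\label{lem:trial}
With $m$ and $c$ as in \eqref{eq:trial}, we have
\begin{gather}
\label{eq:res1}
\ip m{\psi_k}=-c_k+O\bigg(\frac\om{\sqrt{n(k+1)}}\bigg)
\qquad(0\le k<n),\\
\label{eq:res2}
\Big\|\psi_n+\sum_{k<n}c_k\psi_k-m\Big\|^2=O\Big(\frac\om n\Big).
\end{gather}
\end{lemma}

\begin{proof}
We have $m(-x)=(-1)^nm(x)$, so $\ip m{\psi_k}=c_k=0$ if $k-n$ is odd.
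Let $k\ge1$ with $k-n$ even. Then
$$
\ip m{\Re\eta_k}=\frac1{2\sqrt{\pi n}}
\Re\int M\,(\eta_n\overline{\eta_k}+\eta_n\eta_k)\,dx,
$$
where $\eta_n\overline{\eta_k}=i^{k-n}e^{ixt_k}$ and
$\eta_n\eta_k=i^{-n-k}\Theta\,e^{ix(y_n+y_k)}$. Furthermore,
$$
\ip m{\delta_k}=\frac1{\sqrt{\pi n}}\Re\int M\eta_n\delta_k\,dx,\qquad
\eta_n\delta_k=i^{-n}\sqrt{2\pi}\,\frac{R_k}{\Gamma_+}\,e^{ixy_n}.
$$
By Stirling's formula, $\Theta$, $\Gamma_-$, and $1/\Gamma_+$ are all
$O(e^{|\Re z|})$ for $0\le\Im z\le\frac12$. We may therefore apply
\eqref{eq:MB} with $B$ a constant multiple of $\Theta$, and of
$k^{5/4}R_k/\Gamma_+$. This gives
$$
\ip m{\psi_k}=\frac{i^{k-n}\nu(t_k)+O(\om)}{\sqrt{nk}}.
$$
For $k\in K$, this is \eqref{eq:res1}. For $k<\sqrt n$ we have
$t_k>\frac14\log n$, so $\nu(t_k)=O(\om)$, and \eqref{eq:res1} follows
again. For $k=0$ we apply \eqref{eq:MB} directly, using
$\eta_n\psi_0=i^{-n}(2\pi)^{-1/2}\Gamma_-e^{ixy_n}$.

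For \eqref{eq:res2}, note that $i^{k-n}\eta_k=\eta_ne^{-ixt_k}$. By
Lemma~\ref{lem:approx}, the function inside the norm equals
\begin{equation}\label{eq:diff}
\frac1{\sqrt{\pi n}}\Re\bigg(\eta_n\Big(1-\frac1{\overline D}
-\sum_{k\in K}\frac{\nu(t_k)}ke^{-ixt_k}\Big)\bigg)
+\delta_n+\sum_{k\in K}c_k\delta_k .
\end{equation}
The last two terms have norm $O(n^{-3/4})$. By \eqref{eq:nu} and
\eqref{eq:Riemann}, the factor multiplying $\eta_n$ is
$$
\tau(x)+O\big((1+|x|)n^{-1/2}\big),\qquad
\tau(x)=\int_T^\infty\nu(t)e^{-ixt}\,dt.
$$
The $O$-term contributes $O(1/n)$ to the norm of \eqref{eq:diff}. The
function $\tau$ is bounded uniformly in $n$, and
$\int|\tau|^2dx=2\pi\int_T^\infty\nu^2=O(T^{-1}(\log T)^{-3})$. Splitting
the range of integration at $|x|=T^{-2}$ and using \eqref{eq:g}, we find
$$
\int|\tau|^2g\,dx
=O\Big(\frac{\log T}{T^2}\Big)+O\Big(\frac1{T(\log T)^2}\Big)=O(\om).
$$
This proves \eqref{eq:res2}.
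\end{proof}

\begin{lemma}\label{lem:value}
Formula \eqref{eq:asy} holds. Moreover, if $c^*$ is the minimiser in
\eqref{eq:U} and $c$ is given by \eqref{eq:trial}, then
\begin{equation}\label{eq:close}
\sum_{k<n}(c_k^*-c_k)^2=O(\om/n).
\end{equation}
\end{lemma}

\begin{proof}
Put
$$
L=2\ip m{\psi_n}-\|m\|^2-\sum_{k<n}\ip m{\psi_k}^2 .
$$
Expanding the squares shows that, for every $b\in\R^n$,
$$
U(b)=L+\sum_{k<n}\big(b_k+\ip m{\psi_k}\big)^2
+\Big\|\psi_n+\sum_{k<n}b_k\psi_k-m\Big\|^2 .
$$
Hence $\ep_n\ge L$. Taking $b=c$, and using Lemma~\ref{lem:trial} together
with $\om\log n=O(1)$, we obtain
\begin{equation}\label{eq:sandwich}
L\le\ep_n\le U(c)=L+O(\om/n).
\end{equation}
The quadratic part of $U(b)$ is at least $\sum b_k^2$, so
$\sum(c_k^*-c_k)^2\le U(c)-U(c^*)$. This proves \eqref{eq:close}.

It remains to compute $L$. We have $\ip m{\delta_n}=O(n^{-3/2})$ and
$\eta_n^2=(-1)^n\Theta\,e^{ix\log2n}$. Therefore
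\begin{multline*}
2\ip m{\psi_n}-\|m\|^2
=\frac1{2\pi n}\int\Big(2\Re M-\frac g\si\Big)dx\\
+\frac{(-1)^n}{2\pi n}\Re\int N\Theta\,e^{ix\log2n}\,dx+O(n^{-3/2}).
\end{multline*}
By \eqref{eq:res1}, \eqref{eq:Riemann}, and Plancherel's theorem applied
to \eqref{eq:nu},
$$
\sum_{k<n}\ip m{\psi_k}^2
=\frac1n\int_0^\infty\nu(t)^2\,dt+O\Big(\frac\om n\Big)
=\frac1{2\pi n}\int\Big|1-\frac1D\Big|^2dx+O\Big(\frac\om n\Big).
$$
Since $M=D-1/\overline D$ and $|D|^2=\si$, we have
$$
2\Re M-\frac g\si-\Big|1-\frac1D\Big|^2=2(\Re D-1).
$$
Lemma~\ref{lem:D}(c) and \eqref{eq:NT} now give
$$
L=\frac\kappa n+\frac{(-1)^n}{2n\log2n\,\log\log2n}+O\Big(\frac\om n\Big).
$$
In view of \eqref{eq:sandwich}, this proves \eqref{eq:asy}.
\end{proof}

Theorem~\ref{thm:norm} follows from Lemmas~\ref{lem:bound} and
\ref{lem:value}.

\section{Monotonicity of the coefficients}\label{Sec:mono}

\noindent The bound \eqref{eq:bound} places consecutive coefficients in
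disjoint intervals.

\begin{theorem}\label{thm:mono}
For every $n\ge1,$ we have $n(n-1)<16a_n<n(n+1)$. In particular,
$a_1<a_2<a_3<\cdots$.
\end{theorem}

\begin{proof}
By \eqref{eq:ah} and \eqref{eq:ep},
\begin{equation}\label{eq:aep}
16a_n=n^2\,\frac{1+\ep_n}{1+\ep_{n-1}}.
\end{equation}
By Theorem~\ref{thm:norm}, the right-hand side is less than
$n^2(1+\frac1n)=n(n+1)$. For $n\ge2$, it is greater than
$n^2/(1+\frac1{n-1})=n(n-1)$. For $n=1$, the lower bound says only that
$a_1>0$.
\end{proof}

By Remarks~\ref{rem:1}(1), the same argument shows that the recurrence
coefficients of every even weight $\widetilde w$ with
$v<\widetilde w\le w$ are strictly increasing.

\section{The second term and its consequences}\label{Sec:second}

\noindent Write Stirling's series as
$J(z)\sim\sum_{k\ge0}(-1)^k\mu_{2k}z^{-2k-1}$, so that
$$
\mu_{2k}=\frac{|B_{2k+2}|}{(2k+1)(2k+2)}
$$
in terms of the Bernoulli numbers, and put $\mu_{2k+1}=0$.

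\begin{theorem}\label{thm:second}
As $n\to\infty,$ we have
\begin{equation}\label{eq:second}
16a_n=n^2+\frac{(-1)^n\,n}{\log n\,\log\log n}
+O\bigg(\frac n{\log n\,(\log\log n)^{3/2}}\bigg).
\end{equation}
Furthermore, there is a constant $C_0>0$ such that
$$
\det(\mu_{i+j})_{0\le i,j<n}\sim
\frac{C_0\,n^\kappa}{(8\pi)^n\,4^{n(n-1)}}\prod_{k<n}k!^2 .
$$
\end{theorem}

\begin{proof}
By \eqref{eq:aep}, we have
$16a_n=n^2\big(1+\ep_n-\ep_{n-1}+O(n^{-2})\big)$, and
\eqref{eq:second} follows from \eqref{eq:asy}. The determinant equals
$\prod_{k<n}(a_0a_1\cdots a_k)$, and
\begin{equation}\label{eq:prod}
a_0a_1\cdots a_k=\frac{k!^2\,(1+\ep_k)}{8\pi\cdot16^k}.
\end{equation}
The alternating term and the error term in \eqref{eq:asy} both give
convergent series. Hence $\prod_{k<n}(1+\ep_k)\sim C_0n^\kappa$.
\end{proof}

A sequence is called \emph{P-recursive} if it satisfies a non-trivial
linear recurrence with polynomial coefficients. This class contains
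rational functions of the index, hypergeometric terms, and finite sums
of such terms. The next result thus rules out closed formulae of the
kind known for the classical continued fractions of special functions,
including formulae that depend on the parity of $n$. Its proof follows
the method of Flajolet, Gerhold, and Salvy \cite{FGS}.

\begin{theorem}\label{thm:nonhol}
For all integers $q\ge1$ and $r\ge0,$ the sequence $(a_{qj+r})_{j\ge0}$
is not P-recursive.
\end{theorem}

\begin{proof}
Suppose that it is. Passing to every second term, we may assume that $q$
is even. Then $b_j=16a_{qj+r}-(qj+r)^2$ is P-recursive, and
\eqref{eq:second} gives $b_j\sim\pm qj/(\log j\,\log\log j)$ with a fixed
sign. The function $Y(Z)=\sum_{j\ge0}b_j(1-Z)^j$ therefore satisfies a
linear differential equation with polynomial coefficients. By the Abelian
theorem for regularly varying coefficients (see \cite{FGS}),
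\begin{equation}\label{eq:Abel}
Y(Z)\sim\frac{\pm q}{Z^2\lambda\log\lambda},\qquad
\lambda=\log\frac1{|Z|},
\end{equation}
as $Z\to0$ in the sector $|\arg Z|\le\pi/4$.

In a sufficiently narrow subsector, the differential equation has a
basis of solutions which are asymptotic to linearly independent formal
solutions
$$
e^{E(Z^{-1/d})}\,Z^\alpha\sum_{j\ge0}Z^{j/d}\,S_j(\log Z).
$$
Here $d$ is a positive integer, $E$ is a polynomial without constant
term, and the $S_j$ are polynomials of bounded degree; see
\cite[Theorem~19.1]{Wasow}. Choose a ray in the subsector on which the
real parts of any two distinct exponents $E$ have a difference tending
to $\pm\infty$. Expand $Y$ in this basis, and keep the dominant exponent
$E$ that occurs. Along the ray, we obtain
$$
Y(Z)=e^{E(Z^{-1/d})}\,|Z|^\beta\lambda^l\,\big(V(\lambda)+o(1)\big),
$$
where $\beta$ is real, $l\ge0$ is an integer, and $V$ is a non-zero
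finite sum of terms $\gamma e^{i\theta\lambda}$ with $\theta$ real. The
function $V$ is bounded and does not tend to $0$. However,
\eqref{eq:Abel} shows that $\log|V(\lambda)+o(1)|$ equals
$$
-\Re E(Z^{-1/d})+(\beta+2)\lambda-(l+1)\log\lambda-\log\log\lambda+O(1),
$$
which tends to $+\infty$ or to $-\infty$. This is a contradiction.
\end{proof}

\section{The rate of convergence of the continued fraction}
\label{Sec:rate}

\noindent Lemma~\ref{lem:value} locates the extremal polynomial as well
as the value of the minimum. This allows us to find the truncation error
in \eqref{eq:CF}. Let $f_n(z)$ be the convergent formed with
$a_0,\dots,a_{n-1}$.

\begin{theorem}\label{thm:rate}
For every fixed $z$ with $\Re z>0,$ we have, as $n\to\infty,$
$$
J(z)-f_n(z)\sim\frac{(-1)^n\,\Gamma(2z+\frac12)^2}{2\pi\,(2n)^{4z}}
\exp\bigg(\frac{4z}\pi\int\frac{\log\si(x)}{x^2+16z^2}\,dx\bigg).
$$
\end{theorem}

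\begin{proof}
Put $\zeta=4iz$, so that $\Im\zeta>0$. By \eqref{eq:rec},
$$
\sum_{k\ge0}p_k(\zeta)s^k=(1+is)^{-(1+i\zeta)/2}(1-is)^{-(1-i\zeta)/2}.
$$
The singularity at $s=-i$ is dominant, and Darboux's method
\cite[Sec.~8.4]{Szego} gives
\begin{equation}\label{eq:Darboux}
p_k(\zeta)\sim\frac{i^k\,(2k)^{2z-1/2}}{\Gamma(2z+\frac12)}.
\end{equation}
In particular, $\sum_{k<n}|p_k(\zeta)|^2=O(n|p_n(\zeta)|^2)$. We have
$P_n/n!=p_n+\sum_{k<n}c_k^*p_k$. By \eqref{eq:close} and the
Cauchy--Schwarz inequality, replacing $c^*$ by $c$ changes the value at
$\zeta$ by $o(|p_n(\zeta)|)$. Hence \eqref{eq:trial},
\eqref{eq:Darboux}, \eqref{eq:Riemann}, and \eqref{eq:nu} yield
$$
\frac{P_n(\zeta)}{n!\,p_n(\zeta)}
=1-\sum_{k\in K}\frac{\nu(t_k)}ke^{i\zeta t_k}+o(1)
=\frac1{D(\zeta)}+o(1).
$$
The monic denominator of $f_n$ is $Q_n(z)=(4i)^{-n}P_n(4iz)$. Therefore
$$
Q_n(z)\sim\frac{n!\,(2n)^{2z-1/2}}{4^n\,\Gamma(2z+\frac12)\,D(4iz)}.
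$$
The recurrence $Q_{n+1}=zQ_n+a_nQ_{n-1}$, the determinant formula for
convergents, and \eqref{eq:prod} now give
$$
f_{n+2}(z)-f_n(z)=\frac{(-1)^nz\,a_0\cdots a_n}{Q_n(z)Q_{n+2}(z)}
\sim\frac{(-1)^n\,4z\,\Gamma(2z+\frac12)^2D(4iz)^2}{\pi n\,(2n)^{4z}}.
$$
We sum this over $n,n+2,n+4,\dots$, using $f_n(z)\to J(z)$ and
$\sum_{j\ge0}(n+2j)^{-1-4z}\sim n^{-4z}/(8z)$. By \eqref{eq:D},
$D(4iz)^2$ is the exponential factor in the statement, and the theorem
follows.
\end{proof}

\end{document}
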